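\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HHH}{\mathrm{HHH}}
\newcommand{\RT}{\mathrm{HHH}^{\mathrm{RT}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Sk}{\mathrm{Sk}}
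\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[HOMFLYPT homology in handlebodies via cabled cores]{HOMFLYPT homology in handlebodies detects skein classes and meridian disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the Rose--Tubbenhauer homology of links in a genus $g$ handlebody by cabling the core strands and leaving them open. The refined invariants determine the class of a link in the HOMFLYPT skein module. In characteristic two they detect whether a link can be isotoped off a given standard meridian disk, whether it lies in a ball, and whether it is an unlink. Along the way we prove that triply-graded homology over $\F$, with its exterior algebra action, detects split links in the $3$-sphere.
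\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The HOMFLYPT polynomial of a link in $S^3$ is the value of a trace on the type $\mathsf{A}$ Hecke algebra \cite{Jo}. Its categorification, the triply-graded homology $\HHH$ of Khovanov and Rozansky \cite{KR2}, has the same shape: one applies Hochschild cohomology to the Rouquier complex of a braid \cite{Kh}.

Rose and Tubbenhauer \cite{RT} carried this over to links in the genus $g$ handlebody $H_g$. They present a link by a braid winding around $g$ core strands, color the cores by an integer $M$, fuse them with a merge-split bimodule, and take Hochschild cohomology. We write $\RT_M$ for the result. Their main theorem \cite[Theorem 4.7 and Corollary 4.13]{RT} says that, in characteristic zero, $\RT_M$ is a link invariant, and that it can distinguish the closures of two conjugate braids. The second assertion is proved by an example. It leaves open how much of the topology of $H_g$ a triply-graded theory can see.

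More is known for homologies of Khovanov type. Annular Khovanov homology detects whether a link lies in a ball \cite{XZ}, and Asaeda--Przytycki--Sikora homology detects the unknot in a thickened planar surface \cite{LXZ}. On the triply-graded side, Wu proved that $\HHH$ over $\F$ detects unlinks in $S^3$ \cite{Wu}, and Ballinger and Conners recently extended $\HHH$ to all oriented tangles \cite{BC}. We know of no earlier detection theorem for triply-graded homology in a handlebody of positive genus. This paper proves such theorems in every genus.

\subsection{An overview of the results}

We replace each core by $M$ parallel strands and take the Hochschild trace over the link strands only. This gives a complex $T_M(L)$ of derived bimodules over a polynomial ring in $gM$ variables. Pairing it with any coefficient complex produces a triply-graded homology. We prove the following.

\begin{itemize}
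\item \textbf{Refinement} (Theorem \ref{thm:inv}, Proposition \ref{prop:recover}). The complex $T_M(L)$ is an invariant of $L\subset H_g$. It is defined over $\Z$ for uncolored links and in characteristic zero for colored links. One choice of coefficients recovers $\RT_M(L)$, up to an overall shift.
\item \textbf{Skein classes} (Theorem \ref{thm:skein}). If $L$ and $L'$ have different classes in the HOMFLYPT skein module of $H_g$, then $T_M(L)\not\cong T_M(L')$ for all large $M$, over any field. The invariants $T_M(L)$ also determine the free homotopy classes of the components of $L$.
\item \textbf{Meridian disks} (Theorem \ref{thm:disks}). Over $\F$, the single invariant $T_2(L)$ determines, for each standard meridian disk, whether $L$ can be isotoped off it. It detects whether $L$ lies in a ball, and it detects every unlink.
\end{itemize}

For $g\geq2$ the whole family $(\RT_M)_{M\geq1}$ determines neither the skein class, nor the homotopy classes, nor the standard disks that a link can avoid (Proposition \ref{prop:blind}). So the refinement is strict.

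The existence of $T_M$ is not where the novelty lies. It follows from the argument of \cite{RT}, which rests on Hogancamp's partial trace \cite{Ho}. For uncolored links, $T_M$ is also a special case of the tangle invariant of \cite{BC}, up to conventions. Our contributions are the last two items above and Theorem \ref{thm:split}.

For the skein theorem we let $M\to\infty$ with $q^M=1$, and recover products of characters of $\pi_1(H_g)$ in the limit. Limits of skein operators to trace functions appear in TQFT \cite{MN}. The closest injectivity result we know is that of the Alekseev map, which works in a fixed rank; see \cite{BR}.

\subsection{A digression on split links}

The disk theorem rests on a result about links in $S^3$. Each component $c$ of a link gives an operator $\theta_c$ on $\HHH$, of Hochschild degree one and square zero. Theorem \ref{thm:split} says that, over $\F$,
\[
\text{a sphere in the link complement separates $c$ from $c'$}
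\iff
\theta_c+\theta_{c'}\text{ is exact}.
\]
We deduce this from the theorem of Lipshitz and Sarkar that Khovanov homology detects split links \cite{LS}, which Wang extended to $\mathfrak{sl}_p$ homology in characteristic $p$ \cite{Wa}. The bridge is Rasmussen's differential \cite{Ra}. That the $\theta_c$ are homotopies for this differential was already used by Wu \cite[Lemma 2.1]{Wu}. The step we add turns their exactness into finite projective dimension of the Khovanov complex. For a Floer-theoretic counterpart of the disk theorem, see \cite{AL}.

\subsection{Future outlook}

Two questions are left open.
\begin{itemize}
\item \textbf{Other characteristics.} Our detection theorems are proved only over $\F$, and hence for the integral invariant, because \cite{LS} works over $\F$. Do they hold over $\Q$?
\item \textbf{A single cable.} In Theorem \ref{thm:skein} the required $M$ depends on the links. Does one fixed $T_M$ already determine the homotopy classes of the components?
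\end{itemize}

\subsection{Conventions}

\begin{convention}
The ground ring $\K$ is $\Z$ or a field. Links are oriented. They are uncolored, except that in Section \ref{sec:inv} we allow the colors of \cite{RT} when $\K$ is a field of characteristic zero.
\end{convention}

\begin{convention}
We use the gradings of \cite{RT}: $\bq$ is internal, $\bt$ is homological and $\ba$ is the Hochschild degree. Overall half-integral shifts are allowed. Products of braids are read from right to left, that is, from bottom to top. Numbered references to \cite{RT} are to the arXiv version of August 2019.
\end{convention}

\section{Links, braids and disks in handlebodies}

In this section we fix a model for $H_g$ and translate the existence of a disk in $H_g\smallsetminus L$ into the splitting of a link in $S^3$.

\subsection{Topological recollections}

Fix an unknot $A\subset S^3$ and identify $S^3\smallsetminus A$ with $\R^2\times S^1$, where $S^1=\R/2\Z$ and the circles $\{\mathrm{pt}\}\times S^1$ are meridians of $A$. Let $D=[0,g+1]\times[-1,1]$. Remove small open disks around $(1,0),\dots,(g,0)$, called holes, to obtain $D_g$. Our handlebody is $H_g=D_g\times[0,1]$. Its \emph{standard disks} are
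\begin{align*}
\Delta_i&=\big(D_g\cap(\{i\}\times[0,1])\big)\times[0,1]&&(1\leq i\leq g),\\
\Delta'_k&=\big(\{k+\tfrac12\}\times[-1,1]\big)\times[0,1]&&(1\leq k<g).
\end{align*}
They are pairwise disjoint, and cutting along the $\Delta_i$ gives a ball. Every essential disk in $H_g$ is carried to a standard one by an orientation-preserving homeomorphism.

\subsection{The theorems of Alexander and Markov}

The handlebody braid group $\Br(g,n)$ is the subgroup of the braid group $\Br(g+n)$ generated by
\[
b_j=\sigma_{g+j}\quad(1\leq j<n),\qquad
\tau_i=\sigma_g\cdots\sigma_{i+1}\,\sigma_i^2\,\sigma_{i+1}^{-1}\cdots\sigma_g^{-1}\quad(1\leq i\leq g).
\]
It is trivial for $n=0$. The first $g$ strands are the cores, and run through the holes. Closing the other $n$ strands, the link strands, gives a link $\overline{b}\subset H_g$. The group $\Br(g,1)$ is free on the $\tau_i$, and we identify it with $\pi_1(H_g)$.

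\begin{theorem}[{\cite[Theorems 2 and 5]{HL}}]\label{thm:markov}
Every link in $H_g$ is isotopic to some $\overline b$. Isotopy of closures is generated by the following moves, for $b,b'\in\Br(g,n)$:
\[
b\sim sbs^{-1}\quad\big(s\in\langle b_1,\dots,b_{n-1}\rangle\big),\qquad
b'b\sim(b'\sqcup1)\,b_n^{\pm1}\,(b\sqcup1).
\]
\end{theorem}

As in \cite{RT}, we also use this for links with labeled components.

\subsection{From handlebody links to classical links}

Let $M\geq1$ and $m=gM$. Replacing every core by $M$ parallel strands gives a homomorphism
\[
\Br(g,n)\to\Br(m,n),\qquad b\mapsto b^{(M)},
\]
which respects both moves. For $r\geq0$ and $c\in\Br(r+m)$ put
\[
c*b=(c\sqcup1_n)(1_r\sqcup b^{(M)})\in\Br(r+m+n).
\]

Choose a point $p_i$ in the $i$th hole, slightly left of its center, and let $O_i=\{p_i\}\times S^1$. For $L\subset H_g$ define
\[
L^\sharp=L\cup A\cup O_1\cup\dots\cup O_g\cup\bigcup_{\Delta\text{ standard}}\partial\Delta\ \subset S^3.
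\]
We orient $O_i$ and $\partial\Delta_i$ upwards in the $i$th hole, and fix any orientation of $A$ and the $\partial\Delta'_k$.

\begin{lemma}\label{lem:test}
Let $M=2$. There is a braid $c^\sharp\in\Br(r+2g)$ such that, for every $b$, the closure of $c^\sharp*b$ in $S^3$ is isotopic to $\overline b{}^\sharp$. Each component outside $\overline b$ passes through one of the first $r+2g$ positions, and this position does not depend on $b$.
\end{lemma}

\begin{proof}
Let $O_i'=\{(i,0)\}\times S^1$. The closure in $S^3$ of $(\{i\}\times[0,\infty))\times S^1$ is a disk bounded by $O'_i$. It meets $H_g$ in $\Delta_i$, and misses the $O_j$ and the other standard disks. Push all the $\partial\Delta$ slightly off $H_g$, and then move each $\partial\Delta_i$ across this disk to $O'_i$. This extends to an ambient isotopy that fixes $H_g$ and the $O_j$, and keeps $A$ and the $\partial\Delta'_k$ outside the ball $D\times[0,1]$.

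These last curves end up as a link $Q$. The complement of $D\times[0,1]$ is the ball $D\times[1,2]$ with a solid torus attached along a longitudinal annulus. So $Q$ can be pushed into $D\times(1,2)$, avoiding the $2g$ vertical strands there. Apply the first part of Theorem \ref{thm:markov} in this layer, with the link strands placed on the left. The resulting braid is $c^\sharp$.
\end{proof}

\begin{lemma}\label{lem:disk}
A link $L\subset H_g$ can be isotoped off a standard disk $\Delta$ if and only if a sphere in $S^3\smallsetminus L^\sharp$ separates $\partial\Delta$ from $A$. If this holds for each of $\Delta_1,\dots,\Delta_g$, then $L$ lies in a ball in $H_g$.
\end{lemma}

\begin{proof}
If $L$ misses $\Delta$, take the boundary of a thin neighborhood of $\Delta$.

Conversely, such a sphere bounds a ball $Z$ that contains $\gamma=\partial\Delta$ and misses $A$. It also misses each $O_i$, since $O_i$ links $A$. Hence $Z$ lifts to the infinite cyclic cover
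\[
\widetilde X=(\R^2\smallsetminus\{p_1,\dots,p_g\})\times\R .
\]
View $H_g=D_g\times[0,1]$, together with $L$ and $\gamma$, inside $\widetilde X$, and choose the lift $\widetilde Z$ containing $\gamma$. Its boundary misses $L$.

The space $\widetilde X$ is $H_g$ with a collar $\partial H_g\times[0,\infty)$ attached. Thus $\pi_1(\widetilde X\smallsetminus L)=\pi_1(H_g\smallsetminus L)$, and sliding along the collar moves $\gamma$ out of the compact set $\widetilde Z$. By van Kampen's theorem, this group is the free product of the fundamental groups of the two sides of $\partial\widetilde Z$. The loop $\gamma$ is conjugate into both factors, so it is trivial. Dehn's lemma gives a properly embedded disk in $H_g\smallsetminus L$ bounded by $\gamma$. Since $H_g$ is irreducible, this disk is isotopic to $\Delta$ relative to its boundary.

Finally, if all $\partial\Delta_i$ bound disks in $H_g\smallsetminus L$, surgery along innermost circles makes these disks disjoint. Cutting $H_g$ along them leaves a ball containing $L$.
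\end{proof}

\section{Cabled cores and type $\mathsf{A}$ Soergel bimodules}\label{sec:inv}

We now define $T_M$ and compare it with $\RT_M$.

\subsection{A reminder on Rouquier complexes and partial traces}

Let $R_n=\K[x_1,\dots,x_n]$, with $x_i$ of $\bq$-degree $2$. On a bimodule, $x_i$ and $x'_i$ denote the left and right actions. Let $\cD_n$ be the bounded derived category of all graded $R_n$-bimodules; its cohomological degree is $\ba$. Let $\cK_n$ be the homotopy category of bounded complexes over the additive category $\cD_n$; the new degree is $\bt$. Juxtaposition denotes the derived tensor product over $R_n$, and $\boxtimes$ denotes the one over $\K$.

Put $B_i=\bq^{-1}R_n\otimes_{R_n^{s_i}}R_n$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. Products of the $B_i$ are called Bott--Samelson bimodules. The complexes
\[
F(\sigma_i)=\big(B_i\xrightarrow{1\mapsto1}\bt\bq^{-1}R_n\big),\qquad
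F(\sigma_i^{-1})=\big(\bt^{-1}\bq R_n\xrightarrow{1\mapsto x_{i+1}-x'_i}B_i\big)
\]
are mutually inverse and satisfy the braid relations up to homotopy \cite{Ro}, also over $\Z$ \cite{EK,Kr}. So each $\beta\in\Br(n)$ gives an invertible object $F(\beta)\in\cK_n$.

The partial trace $\Tr\colon\cD_{n+1}\to\cD_n$ of \cite{Ho} sends $C$ to the total complex of
\[
C\xrightarrow{x_{n+1}-x'_{n+1}}\ba\bq^{-2}C.
\]
For $C\in\cD_n$ we thus have $\Tr^n(C)=C\otimes\Lambda[\theta_1,\dots,\theta_n]$, with added differential $d_+=\sum_i(x_i-x'_i)\theta_i$. Its cohomology is the Hochschild cohomology $\HH(C)$. Multiplication by $\theta_i$ is a natural operator on $\HH$. We apply $\Tr$ and $\HH$ termwise to objects of $\cK_n$.

\begin{lemma}\label{lem:trace}
There are isomorphisms as follows, natural in (a) and (b).
\begin{enumerate}
\item[(a)] $\Tr\big((N\boxtimes R_1)\,C\,(N'\boxtimes R_1)\big)\cong N\,\Tr(C)\,N'$ for $N,N'\in\cD_n$ and $C\in\cD_{n+1}$.
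\item[(b)] $\Tr^n\big((R_m\boxtimes N)\,C\big)\cong\Tr^n\big(C\,(R_m\boxtimes N)\big)$ for $N\in\cD_n$ and $C\in\cD_{m+n}$.
\item[(c)] Writing $R_2=\K[x,y]$, and compatibly with the action of $y$,
\[
\Tr(R_2)\cong(1+\ba\bq^{-2})\K[x,y],\qquad\Tr(B_1)\cong(\bq+\ba\bq^{-3})\K[x,y].
\]
\item[(d)] $\Tr F(\sigma_1)\cong\bt\bq^{-1}R_1$ and $\Tr F(\sigma_1^{-1})\cong\ba\bq^{-3}R_1$ in $\cK_1$.
\end{enumerate}
\end{lemma}

This is known \cite{Ho,RT}. We include the argument to show that it works over $\K$.

\begin{proof}
Up to the shift $\ba\bq^{-2}$, the functor $\Tr$ sets $x_{n+1}=x'_{n+1}$ in the derived sense. This gives (a). It also identifies both sides of (b) with the same shift of $C\otimes^{\mathsf L}_{R_n\otimes R_n}N$.

Let $\ell=x+y-x'-y'$. The bimodules $R_2$ and $\bq B_1$ are resolved by the Koszul complexes of $(\ell,\,y-y')$ and $(\ell,\,(y-y')(y-x'))$. Setting $y=y'$ turns both sequences into $(x-x',0)$, which gives (c).

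The two maps between $B_1$ and $R_2$ lift to maps of the second Koszul factors, with components $(y-x',1)$ for $B_1\to R_2$ and $(1,y-x')$ for $R_2\to B_1$. Under (c) they become $\mathrm{diag}(y-x,1)$ and $\mathrm{diag}(1,y-x)$. Multiplication by $y-x$ on $\K[x,y]$ is a split injection of $\K[x]$-bimodules with cokernel $\K[x]$. Gaussian elimination gives (d).
\end{proof}

For colored strands we use the complexes and partial traces of \cite[Sections 3.4 and 4.3]{RT}. Parts (a) and (b) hold with the same proofs, over rings of partially symmetric polynomials. For a strand of color $k$, the shifts in (d) become $\bt^k\bq^{-k}$ and $\ba^k\bq^{-2k^2-k}$ \cite[Lemma 4.12]{RT}.

\subsection{The refined invariant}

Let the link strands of $b\in\Br(g,n)$ have colors $l_1,\dots,l_n$, and give the $m=gM$ cores of $b^{(M)}$ color $1$. For $j=1,2$, let $w_j$ be the sum of $\pm k^j$ over those crossings of $b^{(M)}$ whose two strands have the same color $k$, with the sign of the crossing.

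\begin{definition}
Using the normalization of \cite{RT}, we set
\[
T_M(b)=\ba^{(w_1-\sum l_i)/2}\;\bt^{-(w_1+\sum l_i)/2}\;\bq^{-w_2+\sum(l_i^2+l_i)}\;\Tr^nF(b^{(M)})\ \in\cK_m.
\]
\end{definition}

\begin{theorem}\label{thm:inv}
The isomorphism class of $T_M(b)$ in $\cK_m$ depends only on the isotopy class of $L=\overline b\subset H_g$.
\end{theorem}

\begin{proof}
We check the moves of Theorem \ref{thm:markov}. Conjugation does not change the prefactor, and is covered by Lemma \ref{lem:trace}(b). Stabilizing a strand of color $k$ multiplies the prefactor by $\bt^{-k}\bq^k$ in the positive case and by $\ba^{-k}\bq^{2k^2+k}$ in the negative case. By Lemma \ref{lem:trace}(a) and (d), the trace changes by the inverse shift.
\end{proof}

We write $T_M(L)$ from now on. For uncolored links, the invariant over $\Z$ determines the one over any field by derived base change. For $g=0$, its homology is $\HHH$. In general, each $X\in\cK_{r+m}$ gives a triply-graded link invariant
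\[
\HHH(L;X)=H\Big(\HH\big(X\,(R_r\boxtimes T_M(L))\big)\Big),
\]
on which $\theta_1,\dots,\theta_{r+m}$ act. By Lemma \ref{lem:trace}(a), for $c\in\Br(r+m)$ there is an isomorphism
\begin{equation}\label{eq:glue}
\HHH(c*b)\cong\HHH\big(\overline b;F(c)\big),
\end{equation}
up to a shift depending only on $c$. It commutes with $\theta_1,\dots,\theta_{r+m}$.

\subsection{Comparison with the Rose--Tubbenhauer homology}

Here $\K$ is a field of characteristic zero. Let $R'\subset R_m$ be the ring of $(S_M)^g$-invariants, and $R''\subset R'$ the ring of $S_m$-invariants. Up to shift, the merge-split bimodule of \cite{RT} is $X'=R'\otimes_{R''}R'$. Let $F_M(b)$ be the complex of $b$ with cores colored $M$. Then $\RT_M(\overline b)$ is the normalized homology of $\HH(X'F_M(b))$. We omit identity bimodules on the link strands.

\begin{proposition}\label{prop:recover}
For $X=R_m\otimes_{R''}R_m$, the Poincar\'e series of $\HHH(L;X)$ is $([M]!)^g$ times that of $\RT_M(L)$, up to a monomial. Here $[M]!$ is the quantum factorial. The monomial depends only on $g$, $M$, the colors, and the linking numbers of the components with the cores.
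\end{proposition}

\begin{proof}
Let $\mathrm S$ be $R_m$ viewed as an $(R_m,R')$-bimodule, and let $\mathrm M$ be $R_m$ viewed as an $(R',R_m)$-bimodule. Then $X=\mathrm SX'\mathrm M$. Merges slide over and under other strands; see \cite[Example 3.12]{RT} and its mirror image. Hence $\mathrm M\,F(b^{(M)})\simeq F_M(b)\,\mathrm M$. By cyclicity, and up to a shift depending only on $g$ and $M$,
\[
\HH\big(XF(b^{(M)})\big)\simeq\HH\big(\mathrm SX'F_M(b)\mathrm M\big)\cong\HH\big(\mathrm M\mathrm SX'F_M(b)\big).
\]
The $R'$-bimodule $\mathrm{MS}=R_m$ is a direct sum of copies of $R'$, with graded multiplicity $([M]!)^g$ up to shift. Finally, the two normalizations differ only in the contributions of crossings between link strands and cores.
\end{proof}

\begin{proposition}\label{prop:blind}
Let $s\in\Br(g)$ be a braid on the cores. For all $M$ and all colors, the closures of $b$ and $sbs^{-1}$ have isomorphic $\RT_M$. In particular, for $g\geq2$ no $\RT_M$ distinguishes $\overline{\tau_1}$ from $\overline{\tau_2}$. For $g\geq3$, all $\RT_M$ are constant on one infinite family of pairwise non-homotopic knots.
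\end{proposition}

\begin{proof}
By \cite[Example 3.12]{RT}, the bimodule $X'$ absorbs a crossing of two cores from either side, with shift $\bq^{\pm M^2}$ according to its sign. So $F_M(s^{-1})X'F_M(s)\simeq X'$. The normalization is unchanged by conjugation, and cyclicity gives the first claim. For the second, note that $\tau_1=\sigma_1^{-1}\tau_2\sigma_1$. For the third, take the $\Br(g)$-orbit of a simple closed curve in $D_g$ around two holes.
\end{proof}

The knot $\overline{\tau_1}$ can be isotoped off $\Delta_2$, whereas $\overline{\tau_2}$ has intersection number $\pm1$ with it. So Theorems \ref{thm:skein} and \ref{thm:disks} both distinguish these two knots.

\section{The HOMFLYPT skein module}

In this section $\K$ is any field. Let $\Bbbk=\Q(v,q)$, $z=q-q^{-1}$ and $\delta=(v^{-1}-v)/z$. The skein module $\Sk(H_g)$ is the $\Bbbk$-vector space spanned by isotopy classes of links, including the empty one, modulo
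\[
v^{-1}L_+-vL_-=zL_0,\qquad\text{unknot}=\delta\cdot\varnothing.
\]
The skein algebra of tangles with $m$ upward endpoints at the bottom and at the top is the Hecke algebra $\cH_m=\Bbbk\Br(m)/(v^{-1}\sigma_i-v\sigma_i^{-1}-z)$ \cite{MT}. Threading $M$ vertical strands through each hole therefore defines a linear map
\[
\Phi_M\colon\Sk(H_g)\to\cH_{gM},\qquad\Phi_M(\overline b)=\cl^n(b^{(M)}).
\]
Here $\cl\colon\cH_{k+1}\to\cH_k$ closes the last strand. It is the $\cH_k$-bimodule map with $\cl(1)=\delta$ and $\cl(\sigma_k)=1$.

\begin{theorem}\label{thm:skein}
The invariant $T_M(L)$ determines $\Phi_M(L)$. Every nonzero $y\in\Sk(H_g)$ satisfies $\Phi_M(y)\neq0$ for all sufficiently large $M$.

If $T_M(L)\cong T_M(L')$ for infinitely many $M$, then $L=L'$ in $\Sk(H_g)$, and the components of $L$ and $L'$ represent the same multiset of conjugacy classes in $\pi_1(H_g)$.
\end{theorem}

The skein module over $\Z[v^{\pm1},z^{\pm1}]$ is free \cite{Pr}, so the equality $L=L'$ then holds over that ring as well. We prove the theorem after four lemmas.

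\subsection{Euler characteristics and a spanning set}

\begin{lemma}\label{lem:euler}
The invariant $T_M(L)$ determines $\Phi_M(L)$.
\end{lemma}

\begin{proof}
In the Poincar\'e series of $\HHH$, put $\bt=-1$, $\bq=q$ and $\ba^{1/2}\bt^{-1/2}\bq^{-1}=v$. The result satisfies the skein relation and equals $\delta$ on the unknot, so it is the HOMFLYPT polynomial. By \eqref{eq:glue}, $T_M(L)$ therefore determines $\cl^m(c\,\Phi_M(L))$ for all $c\in\Br(m)$.

It remains to see that the form $\cl^m(xy)$ on $\cH_m$ is nondegenerate. In the generators $v^{-1}\sigma_i$, the algebra $\cH_m$ is defined over $\Q(q)$, and $\delta^{-m}\cl^m$ is the Ocneanu trace \cite{Jo} with parameter $z/(1-v^2)$. This parameter is transcendental over $\Q(q)$. The Gram determinant in the standard basis is a polynomial in the parameter. It is nonzero, because at parameter $0$ the Gram matrix is a permutation matrix.
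\end{proof}

For each finite multiset $\lambda$ of nontrivial conjugacy classes in $\pi_1(H_g)$, let $|\lambda|$ be the sum of their cyclically reduced lengths. Choose a link $L_\lambda$ whose components represent $\lambda$ and which meets $\Delta_1\cup\dots\cup\Delta_g$ transversally in $|\lambda|$ points. The next lemma is a version of the spanning half of Przytycki's basis theorem \cite{Pr}.

\begin{lemma}\label{lem:span}
The $L_\lambda$ span $\Sk(H_g)$.
\end{lemma}

\begin{proof}
The order of vanishing at $(v,q)=(1,1)$ is a discrete valuation on $\Bbbk$. Let $\mathfrak o$ be its valuation ring and $\mathfrak m$ the maximal ideal. Then $v^{\pm1},\delta\in\mathfrak o$ and $z,v-1\in\mathfrak m$. Let $E_\ell\subset\Sk(H_g)$ be the $\mathfrak o$-span of the links meeting the $\Delta_i$ transversally in at most $\ell$ points in total.

Cutting such a link along the $\Delta_i$ gives a tangle in a ball, with one of finitely many boundary configurations up to isotopy. By induction on the number of crossings, this tangle is an $\mathfrak o$-combination of descending tangles, one for each matching of the endpoints. So $E_\ell$ is finitely generated.

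Modulo $\mathfrak mE_\ell$, a crossing change away from the disks does not alter the class of a link. Hence this class depends only on the cyclic words in which the components meet the disks. An arc that returns to the same side of a disk can be made boundary parallel by crossing changes, and then pushed through the disk. Thus each generating link is congruent to some $\delta^jL_\lambda$ with $|\lambda|\leq\ell$. By Nakayama's lemma, these $L_\lambda$ generate $E_\ell$.
\end{proof}

\subsection{A classical limit}

Let $V=\C^N$ and $q=e^h$, and consider
\[
\mathsf R=q\sum_iE_{ii}\otimes E_{ii}+\sum_{i\neq j}E_{ii}\otimes E_{jj}+z\sum_{i<j}E_{ij}\otimes E_{ji}=1+h\,\mathsf r+O(h^2),
\]
where $\mathsf r=\sum_iE_{ii}\otimes E_{ii}+2\sum_{i<j}E_{ij}\otimes E_{ji}$. At $v=q^{-N}$, sending $\sigma_i$ to $q^{-N}\,\mathrm{flip}\circ\mathsf R$ on the factors $i,i+1$ defines a representation $\rho$ of the Hecke algebra on a tensor power of $V$. Under $\rho$, the map $\cl$ becomes the partial trace over the last factor, weighted by $\mu=\mathrm{diag}(q^{N-1},q^{N-3},\dots,q^{1-N})$ \cite{Tu}. The coefficients of $\Phi_M(L)$ in the standard basis lie in $\Z[v^{\pm1},q^{\pm1},z^{-1}]$, so $\rho(\Phi_M(L))$ makes sense whenever $q^2\neq1$.

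Put $\kappa=2\pi\sqrt{-1}$, and let $\rho_M$ be $\rho$ at $h=\kappa/M$, for $M\geq3$. Fix $X_1,\dots,X_g\in\End(V)$, each of trace $1$. Applying $\tr(X_i\,\cdot)$ to the second factor of $\mathsf r$ gives a matrix $X_i^+$, and applying it to the first gives $X_i^-$. Note that $X_i^++X_i^-=2X_i$. Define
\[
U_i^\pm=\exp(\kappa X_i^\pm),\qquad
G_i=(U_g^+\cdots U_{i+1}^+)\,U_i^+U_i^-\,(U_g^+\cdots U_{i+1}^+)^{-1}.
\]
Since $\det G_i=e^{2\kappa}=1$, the assignment $\tau_i\mapsto G_i$ is a homomorphism $G\colon\pi_1(H_g)\to\SL_N(\C)$.

\begin{lemma}\label{lem:limit}
If the components of $L$ represent $\gamma_1,\dots,\gamma_p\in\pi_1(H_g)$, then
\[
\lim_{M\to\infty}\tr\Big(\big(X_1^{\otimes M}\otimes\dots\otimes X_g^{\otimes M}\big)\,\rho_M\big(\Phi_M(L)\big)\Big)=\prod_{j=1}^p\tr G(\gamma_j).
\]
The tuples $(G_1,\dots,G_g)$ that arise in this way are Zariski dense in $\SL_N(\C)^g$.
\end{lemma}

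\begin{proof}
Write $L=\overline b$ and fix a word for $b$ in the $b_j^{\pm1}$ and $\tau_i^{\pm1}$. No two cores cross in its diagram. Label the tensor factors by strands. Up to a permutation of the link factors and a scalar, $\rho(b^{(M)})$ is an ordered product of operators $\mathsf R^{\pm1}$. There is one for each crossing, with its first leg on the overstrand. The scalar is $q^{-Nw}$, where the writhe $w$ equals $w'+Mw''$ for fixed integers $w',w''$. As $q^M=1$, the scalar tends to $1$.

For each crossing $k$ of $b$ between a link strand and a core, take an auxiliary copy $\mathcal A_k$ of $\End(V)$ to hold the link legs of the corresponding $M$ operators. The link strand meets the $M$ parallel cores in increasing or in decreasing order. In the second case, give $\mathcal A_k$ the opposite multiplication. Let $\mathsf R_{k,j}$ denote the operator for the crossing $k$ and the $j$th parallel core.

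The $i$th cable then contributes
\[
\prod_k\prod_{j=1}^M\mathsf R_{k,j}=\prod_{j=1}^M\prod_k\mathsf R_{k,j}\ \in\End(V)^{\otimes M}\otimes\bigotimes_k\mathcal A_k .
\]
Here $k$ runs over the crossings on the $i$th core in order of height, and products are ordered from right to left. The equality holds because two factors commute when both their indices differ. Now apply $\tr(X_i\,\cdot)$ to each of the $M$ core factors. The result is $\Theta_i(h)^M$, where $\Theta_i(h)\in\bigotimes_k\mathcal A_k$ is an analytic function independent of $M$. Since $\tr X_i=1$,
\[
\Theta_i(h)=1+h\sum_kZ_k+O(h^2).
\]
The element $Z_k\in\mathcal A_k$ is the sign of the crossing times $X_i^+$ if the link strand passes over, and times $X_i^-$ if it passes under. The $Z_k$ lie in different tensor factors, so
\[
\Theta_i(\kappa/M)^M\longrightarrow\exp\Big(\kappa\sum_kZ_k\Big)=\bigotimes_k\exp(\kappa Z_k).
\]

Up to the scalar, the trace in the statement is obtained from $\bigotimes_i\Theta_i(h)^M$ by a linear functional: put each $\mathcal A_k$ back at its crossing, compose with the crossings between link strands, and take the trace weighted by $\mu^{\otimes n}$. This functional depends on $M$ only through $h$, and continuously so. At $h=0$ we have $\mathsf R=1$ and $\mu=1$. The limit is therefore the trace of $b$ on $V^{\otimes n}$, where $b_j$ acts by a flip and $\tau_i$ acts by $G_i$ on the first factor. This trace is the stated product.

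For density, consider the point where all $X_i=N^{-1}\mathrm{Id}$. There all $U_i^\pm$ are scalar, and $dG_i=2\kappa e^{2\kappa/N}dX_i$. So the image of $(X_i)\mapsto(G_i)$ contains a nonempty open subset of $\SL_N(\C)^g$, which is irreducible.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\gamma_0=1,\gamma_1,\dots,\gamma_p\in\pi_1(H_g)$ be pairwise non-conjugate. Suppose a complex polynomial $f$ vanishes at $(\tr G(\gamma_0),\dots,\tr G(\gamma_p))$ for all $N$ and all $G\colon\pi_1(H_g)\to\SL_N(\C)$. Then $f=0$.
\end{lemma}

\begin{proof}
Free groups are conjugacy separable \cite[Section I.4]{LyS}, so the $\gamma_j$ remain pairwise non-conjugate in some finite quotient $\Gamma$. The vectors $(\chi(\gamma_j))_j$, for the irreducible characters $\chi$ of $\Gamma$, then span $\C^{p+1}$. The sum of $|\Gamma|$ copies of any representation of $\Gamma$ has trivial determinant. Hence $f$ vanishes on all combinations of these vectors whose coefficients are positive multiples of $|\Gamma|$. These combinations are Zariski dense.
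\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skein}]
The first claim is Lemma \ref{lem:euler}. Suppose $y\neq0$ and $\Phi_M(y)=0$ for infinitely many $M$. By Lemma \ref{lem:span}, after rescaling we have $y=\sum_\lambda c_\lambda L_\lambda$, with $c_\lambda\in\Q[v,q]$ not all zero. Expand
\[
c_\lambda(e^{-Nh},e^h)=\sum_{d\geq0}c_{\lambda,d}(N)\,h^d .
\]
The $c_{\lambda,d}$ are polynomials in $N$, and are not all zero. Let $d$ be minimal such that some $c_{\lambda,d}\neq0$. Apply $\rho_M$ to $\Phi_M(y)=0$, divide by $(\kappa/M)^d$, and let $M\to\infty$ along the given values. Lemma \ref{lem:limit} gives
\[
\sum_\lambda c_{\lambda,d}(N)\prod_{\gamma\in\lambda}\tr G(\gamma)=0
\]
for all $N$ and, by density, all $G\colon\pi_1(H_g)\to\SL_N(\C)$. Since $N=\tr G(1)$, Lemma \ref{lem:indep} forces all $c_{\lambda,d}$ to vanish. This is a contradiction.

Now let $T_M(L)\cong T_M(L')$ for infinitely many $M$. Taking $y=L-L'$ shows that $L=L'$ in $\Sk(H_g)$. By Lemma \ref{lem:limit}, the products of traces attached to $L$ and $L'$ agree for all $G$. By Lemma \ref{lem:indep}, they are the same monomial.
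\end{proof}

\section{Triply-graded homology detects split links}

From now on $\K=\F$, so there are no signs. We call a square-zero operator \emph{exact} if its kernel equals its image.

\begin{theorem}\label{thm:split}
Let $\beta\in\Br(n)$ and $1\leq i<j\leq n$. The operator $\theta_i+\theta_j$ is exact on $\HHH(\beta)$ if and only if a sphere in the complement of the closure of $\beta$ separates the components through the positions $i$ and $j$.
\end{theorem}

The proof occupies this section. Write $R=R_n$. We use the following result as a black box.

\begin{theorem}[{Lipshitz--Sarkar \cite[Theorem 2]{LS}}]\label{thm:LS}
Let $p,p'$ be points on a link in $S^3$. View the Khovanov complex over $\F$, reduced at $p$, as a complex of $\F[u]/(u^2)$-modules through the basepoint action at $p'$. It is quasi-isomorphic to a bounded complex of free modules if and only if a sphere in the link complement separates $p$ from $p'$.
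\end{theorem}

\subsection{The exterior action}

\begin{lemma}\label{lem:theta}
The operator $\theta_i$ on $\HHH(\beta)$ depends only on the component through the position $i$. Together with these operators, $\HHH(\beta)$ is an invariant of the closure of $\beta$ as a link with labeled components.
\end{lemma}

\begin{proof}
View $\theta_i\in\HH^1(R)$ as a morphism in $\cD_n$ from $R$ to a shift of $R$. Its action on $\HH(C)$ is induced by $\theta_i\otimes1_C$, and equally by $1_C\otimes\theta_i$. We claim that, for $F=F(\sigma_k^{\pm1})$,
\begin{equation}\label{eq:slide}
\theta_i\otimes1_F=1_F\otimes\theta_{s_k(i)}\quad\text{in }\cK_n.
\end{equation}
Since $F$ is invertible, $\theta_i\otimes1_F=1_F\otimes\xi$ for a unique $\xi\in\HH^1(R)=\bigoplus_lR\theta_l$. Invert $x_k+x_{k+1}$, whose left and right actions on $F$ agree. Then $B_k$ splits into the diagonal bimodule and its twist by $s_k$, and $F$ becomes homotopy equivalent to a shift of the twisted bimodule. For that bimodule, \eqref{eq:slide} holds by transport of structure. As $\HH^1(R)$ embeds in its localization, $\xi=\theta_{s_k(i)}$.

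Thus $\theta_i$ slides along the strands of $\beta$, which proves the first statement. The isomorphisms of Lemma \ref{lem:trace}(a) and (b) are natural for morphisms in the derived category. So the stabilization isomorphism commutes with $\theta_1,\dots,\theta_n$. By \eqref{eq:slide}, the conjugation isomorphism also respects the operator of each component.
\end{proof}

\subsection{A resolution of the Khovanov complex}

The next two lemmas are versions of results in \cite{Ra} and \cite{KR1}. We need them over $\F$ and with module structures, so we give proofs.

\begin{lemma}\label{lem:free}
If $B$ is a Bott--Samelson bimodule, then $\HH(B)$ is a finitely generated free $R$-module.
\end{lemma}

\begin{proof}
We ignore shifts, and use the following relations, which hold over $\Z$ \cite{EK}:
\begin{gather*}
B_kB_k\cong B_k\oplus B_k,\qquad B_kB_l\cong B_lB_k\quad(|k-l|>1),\\
B_{k+1}B_kB_{k+1}\oplus B_k\cong B_kB_{k+1}B_k\oplus B_{k+1}.
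\end{gather*}
We claim that $B$ is a summand of a finite sum of bimodules of the form $N$ or $NB_{n-1}N'$, with $N,N'$ Bott--Samelson on the first $n-1$ strands. To see this, apply the claim for $n-1$ to the word between two consecutive factors $B_{n-1}$. The relations then lower the number of such factors.

By Lemma \ref{lem:trace}(a) and (c), $\HH$ of each of these bimodules is a sum of two copies of $\HH(N'')\otimes\F[x_n]$, with $N''$ Bott--Samelson over $R_{n-1}$. By induction on $n$, the graded module $\HH(B)$ is finitely generated and projective, hence free.
\end{proof}

Fix a word for $\beta$. Then $F(\beta)$ is a cube of Bott--Samelson bimodules $B_\nu$. Put $Y_\nu=\HH(B_\nu)$ and $Y=\bigoplus_\nu Y_\nu$. Write $d_t$ for the cube differential, so that $H(Y,d_t)$ is $\HHH(\beta)$ up to shift.

Let $h(x,y)=x^2+xy+y^2$. On $B_\nu\otimes\Lambda[\theta_1,\dots,\theta_n]$ define
\[
d_-=\sum_kh(x_k,x'_k)\,\frac{\partial}{\partial\theta_k}.
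\]
Then $d_-^2=0$ and $d_+d_-+d_-d_+=\sum_k\big(x_k^3+(x'_k)^3\big)=0$. So $d_-$ acts on $Y$. It commutes with $d_t$ and lowers the $\ba$-degree by one. Since $x_k=x'_k$ on $Y$,
\begin{equation}\label{eq:homotopy}
d_-\theta_k+\theta_kd_-=x_k^2\quad\text{on }Y.
\end{equation}

\begin{lemma}\label{lem:kh}
The homology $C_\nu$ of $(Y_\nu,d_-)$ is concentrated in $\ba$-degree $0$. Up to grading shifts, $C=(\bigoplus_\nu C_\nu,d_t)$ is the Khovanov complex of the mirror image of the closure of $\beta$, and $x_k$ acts as the basepoint operator at the position $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, $Y_\nu^n\to\dots\to Y_\nu^0$ is a complex of finitely generated graded free modules over a polynomial ring in $n$ variables. By \eqref{eq:homotopy}, its homology has finite length. The acyclicity lemma \cite[Lemma 20.11]{Ei2} says that such a complex has homology only in degree $0$. The spectral sequence starting with $d_+$ then identifies $C_\nu$ with the homology of $B_\nu\otimes\Lambda[\theta_1,\dots,\theta_n]$ for $d_++d_-$.

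\emph{Vertices.} Consider a list of pairs $(f_k,f_k^*)$ in a commutative $\F$-algebra $S$, with $\sum f_kf_k^*=0$. It defines the differential $\sum(f_k\theta_k+f_k^*\,\partial/\partial\theta_k)$ on an exterior algebra over $S$. Its homology, as an $S$-module, is unchanged by these operations:
\begin{enumerate}
\item[(i)] exchanging the two entries of a pair;
\item[(ii)] replacing $(f_1,f_1^*),(f_2,f_2^*)$ by $(f_1+f_2,f_1^*),(f_2,f_1^*+f_2^*)$;
\item[(iii)] deleting pairs whose first entries form a regular sequence, and passing to the quotient of $S$ by those entries.
\end{enumerate}
The first two are changes of basis. In the third, the Koszul augmentation commutes with both parts of the differential and is a quasi-isomorphism for $\sum f_k\theta_k$. It is therefore one for the total differential.

Mark each strand of the diagram at the top, at the bottom, and at a level between any two consecutive crossings. Let $S$ be the polynomial ring on the marks. To each vertical or closing arc with ends $x,x'$ assign the pair $(x+x',h(x,x'))$. To each factor $B_k$ of $B_\nu$, with top marks $x,y$ and bottom marks $x',y'$, assign
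\[
(e+e',\,h'),\qquad(h+h',\,e),
\]
where $e=x+y$, $h=h(x,y)$, and $e',h'$ are their primed versions. As $eh=x^3+y^3$, the sum of all products $f_kf_k^*$ contains each cube twice, and so vanishes.

The elements $e$ and $h$ generate the symmetric polynomials in $x,y$. So the first entries of the non-closing pairs cut out $B_\nu$. They form a regular sequence, because they are homogeneous, there are $\dim S-n$ of them, and $B_\nu$ is finite over $R$. By (iii), the homology of our list is $C_\nu$.

On the other hand, (i) and (ii) turn the two pairs for $B_k$ into $(e',h')$ and $(e,h)$. These are the pairs of the two arcs of the unoriented smoothing. Replace every $B_k$ by this smoothing, and apply (iii) to all but one arc of each resulting circle. There remain one variable $y_c$ and one pair $(0,y_c^2)$ for each circle $c$. Hence
\[
C_\nu\cong\bigotimes_c\F[y_c]/(y_c^2)
\]
as $S$-modules, with each mark acting by the variable of its circle. In particular, the graded $S$-module $C_\nu$ is cyclic. Over $\F$ it has a unique homogeneous generator, and we normalize the isomorphism to send this generator to $1$.

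\emph{Edges.} Let $\nu,\nu'$ be adjacent vertices, where $\nu$ has one more circle than $\nu'$. The two maps between $B_k$ and $R$ induce homogeneous $S$-linear maps $\phi\colon C_\nu\to C_{\nu'}$ and $\psi\colon C_{\nu'}\to C_\nu$. One of them is the edge map. The composite $\psi\phi$ is multiplication by $\zeta$, the sum of two diagonally opposite marks at the crossing.

These marks lie on the two circles of $\nu$ that merge. So $\zeta\neq0$ in $C_\nu$, its annihilator is $(\zeta)$, and $C_{\nu'}=C_\nu/(\zeta)$. It follows that $\phi(1)=\alpha$ and $\psi(1)=\zeta\alpha'$ for homogeneous polynomials $\alpha,\alpha'$. From $\zeta\alpha\alpha'=\zeta$ we get $\alpha=\alpha'=1$. Thus $\phi$ and $\psi$ are Khovanov's multiplication and comultiplication. At a positive crossing the unoriented smoothing comes first, which accounts for the mirror image.
\end{proof}

\subsection{From exactness to a splitting sphere}

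Put $\theta=\theta_i+\theta_j$, $u=x_i+x_j$ and $\Omega=\F[u]/(u^2)$. Then $Y$ is free over $\F[u]$ by Lemma \ref{lem:free}, and $C$ is a complex of $\Omega$-modules. By \eqref{eq:homotopy}, $d_-\theta+\theta d_-=u^2$.

\begin{lemma}\label{lem:tor}
If $\theta$ is exact on $H(Y,d_t)$, then $C\otimes^{\mathsf L}_\Omega\F$ has homology in only finitely many homological degrees.
\end{lemma}

\begin{proof}
We use the construction of Shamash and Eisenbud \cite[Section 7]{Ei1}. Let $\cQ=\bigoplus_{k\geq0}Y\eta^k$, where $\eta$ is a formal variable. Put $\tilde\theta(y\eta^k)=\theta(y)\eta^{k-1}$, with $\eta^{-1}=0$. If $y$ has $\ba$-degree $a$ and $\bt$-degree $t$, give $y\eta^k$ the degree $a-t+2k$. Then $d_t$, $d_-$ and $\tilde\theta$ all have degree $-1$. Each degree involves finitely many triples $(a,t,k)$, so all filtrations below are finite in each degree.

Since $(d_t+d_-+\tilde\theta)^2$ is divisible by $u^2$, we have a complex
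\[
\cP=\big(\cQ/u^2\cQ,\ d_t+d_-+\tilde\theta\big)
\]
of free $\Omega$-modules, bounded below. Projecting to the part with $a=k=0$ gives a chain map $\cP\to C$.

We claim that this is a quasi-isomorphism. Filtering by $t$, we may work at one vertex $\nu$. By Lemma \ref{lem:kh} and the long exact sequence for multiplication by $u^2$, the $d_-$-homology of $Y_\nu/u^2Y_\nu$ consists of two copies of $C_\nu$, in degrees $a=0$ and $a=1$. For $y\in Y_\nu^0$ we have $d_-\theta y=u^2y$, so the connecting map sends $[\theta y]$ to $[y]$. Hence $\theta$ maps the first copy isomorphically onto the second. Filtering by $k$, only the copy with $a=k=0$ survives. This proves the claim, so $\cP/u\cP$ computes $C\otimes^{\mathsf L}_\Omega\F$.

Now give $\cQ$ the differential $d_t+\tilde\theta$ and filter by $k$. The first page is $\bigoplus_kH(Y,d_t)\eta^k$, with differential $\tilde\theta$. Since $\theta$ is exact, the second page is concentrated in $k=0$. So the homology of $\cQ$ is bounded. Multiplication by $u$ is injective on $\cQ$, so the homology of $\cQ/u\cQ$ is bounded too.

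Finally, $d_t+\tilde\theta$ preserves $a+k$, while $d_-$ lowers it. Thus $\cP/u\cP$ has a filtration with associated graded complex $\cQ/u\cQ$, and its homology is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Suppose that a separating sphere exists. By Lemma \ref{lem:theta}, we may assume that $\beta=\beta_1\sqcup\beta_2$, with $\beta_1\in\Br(n_1)$ and $i\leq n_1<j$. The polynomial $\sum_{k\leq n_1}(x_k+x'_k)$ acts by zero on every $B_\nu$. So $\iota=\sum_{k\leq n_1}\partial/\partial\theta_k$ commutes with $d_+$, and acts on $\HHH(\beta)$. Since $\iota\theta+\theta\iota=1$, the operator $\theta$ is exact.

Conversely, suppose that $\theta$ is exact. We pass to the reduced complex using Shumakovitch's operator $\partial=\sum_c\partial/\partial y_c$ on $C$ \cite{Sh}. It commutes with multiplication and comultiplication, hence with $d_t$. It also commutes with $u$, and satisfies $\partial x_i+x_i\partial=1$. So $x_i\partial$ is an $\Omega$-linear idempotent chain map with image $x_iC$. The reduced complex $\widetilde C=C/x_iC$ is therefore a direct summand of $C$ over $\Omega$, and $u$ acts on it as $x_j$.

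By Lemma \ref{lem:tor}, $\widetilde C\otimes^{\mathsf L}_\Omega\F$ has bounded homology. Hence the minimal free resolution of $\widetilde C$ over the local ring $\Omega$ is bounded. Theorem \ref{thm:LS} gives a separating sphere for the mirror image of the closure of $\beta$, and so for the closure itself.
\end{proof}

\section{Meridian disks, local links and unlinks}

We return to the handlebody, keeping $\K=\F$.

\begin{theorem}\label{thm:disks}
Let $L$ and $L'$ be links in $H_g$.
\begin{enumerate}
\item[(a)] Suppose $T_2(L)\cong T_2(L')$, and let $\Delta$ be a standard disk. Then $L$ can be isotoped off $\Delta$ if and only if $L'$ can.
\item[(b)] The link $L$ lies in a ball if and only if $T_2(L)\cong R_{2g}\otimes W$ for a triply-graded vector space $W$. In that case $W$ is the homology $\HHH$ of $L$ as a link in the ball.
\item[(c)] If $L'$ is an unlink and $T_2(L)\cong T_2(L')$, then $L$ is isotopic to $L'$.
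\end{enumerate}
\end{theorem}

\begin{proof}
Take $c^\sharp$ from Lemma \ref{lem:test}. Choose positions $i,j\leq r+2g$ lying on $\partial\Delta$ and on $A$, and put $\theta_\Delta=\theta_i+\theta_j$. Lemma \ref{lem:disk}, Theorem \ref{thm:split} and \eqref{eq:glue} give
\begin{equation}\label{eq:criterion}
L\text{ can be isotoped off }\Delta\iff\theta_\Delta\text{ is exact on }\HHH\big(L;F(c^\sharp)\big).
\end{equation}
The right-hand side depends only on the isomorphism class of $T_2(L)$. This proves (a).

If $L$ lies in a ball, then $L=\overline b$ with $b=1_g\sqcup\beta$, and so $T_2(L)\cong R_{2g}\otimes\HHH(\beta)$. Conversely, let $T_2(L)\cong R_{2g}\otimes W$. Since $R_{2g}=T_2(\varnothing)$, we get
\[
\HHH\big(L;F(c^\sharp)\big)\cong\HHH\big(\varnothing;F(c^\sharp)\big)\otimes W,
\]
with $\theta_\Delta$ acting on the first factor. By \eqref{eq:criterion} for the empty link, every $\theta_\Delta$ is exact. By \eqref{eq:criterion} for $L$ and Lemma \ref{lem:disk}, $L$ lies in a ball. Moreover, $T_2(L)$ determines the Poincar\'e series of $\HHH(L;R_{2g})=\HH(R_{2g})\otimes W$, and hence that of $W$. This proves (b).

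In the situation of (c), part (b) shows that $L$ lies in a ball and has the same triply-graded homology over $\F$ as the unlink $L'$. Wu proved that this triply-graded vector space characterizes each unlink among links in $S^3$ \cite[Theorem 1.1 and Corollary 3.4]{Wu}. So $L$ is isotopic to $L'$.
\end{proof}

\begin{remark}
The criterion \eqref{eq:criterion} can be read off from graded dimensions alone. Let $X_\Delta\in\cK_{r+2g}$ be the cone of $\theta_\Delta\otimes1_{F(c^\sharp)}$. By the long exact sequence of the cone, the Poincar\'e series of $\HHH(L;F(c^\sharp))$ and $\HHH(L;X_\Delta)$ determine the graded rank of $\theta_\Delta$. Thus $g+1$ triply-graded vector spaces, with coefficients independent of $L$, decide whether $L$ lies in a ball.
\end{remark}

\begin{corollary}
Let $\varphi$ range over the orientation-preserving homeomorphisms of $H_g$. The family $(T_2(\varphi L))_\varphi$ determines which simple closed curves in $\partial H_g$ bound disks in $H_g\smallsetminus L$.
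\end{corollary}

\begin{proof}
Inessential curves always bound. An essential curve can bound only if it is the boundary of an essential disk $\Delta\subset H_g$. By irreducibility, it then bounds in $H_g\smallsetminus L$ exactly when $L$ can be isotoped off $\Delta$. Choose $\varphi$ such that $\varphi(\Delta)$ is standard, and apply \eqref{eq:criterion} to $\varphi L$.
\end{proof}

\end{document}
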